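\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\D}{{\mathsf D}}
\newcommand{\HH}{{\mathsf{HH}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[A Calabi--Yau category with Hodge numbers $(0,0)$]{A three--dimensional Calabi--Yau category with Hodge numbers $(0,0)$}
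\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the elliptic curve $E=\CC/\ZZ[i]$ we write down a group $G\cong(\ZZ/2\ZZ)^4$ of Fourier--Mukai autoequivalences of $E^3$ and prove that it acts on the dg enhancement of the derived category. The $G$--equivariant objects form a smooth and proper Calabi--Yau category of dimension three. Its Hochschild cohomology is the exterior algebra on two generators of degree three. This gives a noncommutative Calabi--Yau threefold with $h^{1,1}=h^{2,1}=0$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Calabi--Yau threefolds with few moduli have long been sought in algebraic geometry and in string theory, where every modulus gives a massless field (see the survey \cite{CCM}). Mirror symmetry leads outside the class of manifolds, and a natural setting for the problem is that of smooth and proper Calabi--Yau dg categories (cf. \cite{KS,K19}).

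Let $\cC$ be such a category, of dimension three, with $\HH^0(\cC)=\CC$ and $\HH^1(\cC)=0$. Its \textit{Hodge numbers} $(h^{1,1},h^{2,1})$ are defined by
\begin{equation}\label{eq: hodge numbers}
  \dim \HH^3(\cC)=2+2h^{1,1},\qquad \dim\HH^2(\cC)=h^{2,1}.
\end{equation}
For the derived category of a threefold these are the usual Hodge numbers. The extreme case of the problem is whether both of them can be zero. Such a category has neither complex nor K\"ahler moduli. Its Hodge diamond is not that of a K\"ahler threefold even after the mirror reflection, in contrast with Gepner's proposal \cite{G87} that Calabi--Yau backgrounds come from manifolds.

\subsection*{Varieties and Landau--Ginzburg models}
A projective threefold always has $h^{1,1}\ge1$. Free quotients give very small examples, such as the threefolds of \cite{B12} with Hodge numbers $(1,1)$. Categories with $h^{1,1}=0$ arise as mirrors of rigid threefolds. The standard one consists of the graded matrix factorizations of the Fermat cubic in nine variables and has Hodge numbers $(0,84)$, see \cite{CDP,K19}. Dividing by a symmetry group removes moduli from the identity sector, but the twisted sectors tend to bring in new ones.

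\subsection*{Asymmetric orbifolds}
In physics one can also divide a torus by symmetries that act differently on left and right movers \cite{NSV,FK}. In \cite{ABMP} four independent chiral reflections were used to remove all the untwisted moduli, and were combined with shifts to remove as many twisted moduli as possible. The smallest Hodge numbers in the resulting computer scan were $(1,1)$. The recent classification \cite[Section~6.1]{FGP} gives further models with these numbers. In \cite[Appendix~D]{BHTV} it is observed that the known four--dimensional vacua with $\mathcal N=2$ supersymmetry seem to have at least three matter multiplets. For a Calabi--Yau background this means $h^{1,1}+h^{2,1}\ge2$. We are not aware of an earlier category or conformal field theory in which both numbers vanish.

\subsection*{In this paper}
We answer the question for categories. We construct a smooth and proper Calabi--Yau category $\cC$ of dimension three with
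\[
  \HH^*(\cC)\cong\Lambda[u,v],\qquad \deg u=\deg v=3.
\]
Its Hodge numbers are $(0,0)$. Its Euler form is non--zero, and no three--dimensional Calabi--Yau category with non--zero Euler form has smaller Hochschild cohomology.

The category $\cC$ is an orbifold of the derived category of $E^3$, where $E=\CC/\ZZ[i]$. Composing the Fourier transform of $E$ with multiplication by $\pm i$ gives two commuting square roots of the shift $[-1]$. Out of them we build a group $G\cong(\ZZ/2\ZZ)^4$. Its linear part is the group of chiral reflections of \cite{ABMP}, and the idea of removing twisted sectors by shifts belongs to the physics papers cited above. The shifts are placed as in the Hantzsche--Wendt group \cite{HW}.

The difficulty is that a group of autoequivalences need not act on the category. There is an obstruction in $H^3(G,\CC^*)$, and it is non--zero for the chiral reflections themselves. We show that it is cancelled by certain translations combined with twists by line bundles of order two, and that the same choice makes all fifteen twisted sectors vanish. The proofs use no physics. We do not construct a conformal field theory, and we do not know whether $\cC$ embeds admissibly in the derived category of a variety.

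Section~\ref{section: notations} contains the definitions and the lower bound. In Section~\ref{section: orbifolds} we recall orbifold categories and reduce the obstruction to one sign for each involution. The autoequivalences of $E$ are studied in Section~\ref{section: curve}. In Section~\ref{section: G} we define $G$ and prove that it acts. The invariants are computed in Section~\ref{section: invariants}, where we prove the main result, Theorem~\ref{theorem: main}. Section~\ref{section: examples} treats some subgroups of $G$.

\section{Preliminary notations}\label{section: notations}

We work over $\CC$. Throughout, $Y$ is a connected smooth projective variety of dimension $d$ with trivial canonical bundle, and $\D(Y)$ is the dg enhancement of its bounded derived category.

An autoequivalence $g$ of $\D(Y)$ is given by a kernel $K_g\in\D(Y\times Y)$, see \cite{T07}. By an isomorphism of autoequivalences we mean an isomorphism of kernels. The isomorphism classes form a group $\Aut\D(Y)$. Write $g^t$ for the autoequivalence with the transposed kernel, and $g\boxtimes h$ for the one with kernel $K_g\boxtimes K_h$. We have (cf. \cite[Chapter~5]{H06})
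\begin{equation}\label{eq: kernels}
  (gh)^t=h^tg^t,\qquad g[1]\boxtimes h=g\boxtimes h[1],\qquad (g\boxtimes h)(\cO_\Delta)\cong K_{hg^t}.
\end{equation}

\subsection{Sectors}
The \textit{$g$--sector} is the graded vector space
\[
  \HH^*(Y,g):=\Hom^*(\cO_\Delta,K_g).
\]
For $g=\id$ it is the Hochschild cohomology algebra $\HH^*(Y)$, on which $\Aut\D(Y)$ acts by conjugation. We call $g$ \textit{free} if $\HH^*(Y,g)=0$.

\begin{lemma}\label{lemma: free}
The following holds.
\begin{description}
 \item[(1)] $g$ is free if and only if $H^*(Y,L\Delta^*K_g)=0$.
 \item[(2)] Shifts and conjugates of a free autoequivalence are free.
 \item[(3)] If $g$ or $h$ is free, then so is $g\boxtimes h$.
\end{description}
\end{lemma}
\begin{proof}
Part (1) follows from $\Delta^!\cong L\Delta^*[-d]$. For (2), conjugation is an autoequivalence of $\D(Y\times Y)$ fixing $\cO_\Delta$. Part (3) is the K\"unneth formula.
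\end{proof}

\subsection{Calabi--Yau categories}
Let $\cC$ be a smooth and proper dg category. An element of $\Hom^d(F,F)$ has a class in $\HH_{-d}(\cC)$. We say that $\cC$ is \textit{Calabi--Yau of dimension $d$} if there is a linear map $\tr:\HH_{-d}(\cC)\to\CC$ for which all the pairings
\[
  \Hom^{j}(F,F')\times\Hom^{d-j}(F',F)\to\CC,\qquad(\alpha,\beta)\mapsto\tr(\alpha\beta)
\]
are perfect. Equivalently, the Serre bimodule is isomorphic to the diagonal bimodule shifted by $d$. Then
\begin{equation}\label{eq: CY}
  \tr(\alpha\beta)=(-1)^{|\alpha||\beta|}\tr(\beta\alpha),\qquad \HH^{k+d}(\cC)\cong\HH_k(\cC)^\vee .
\end{equation}
The first equality holds because graded commutators are Hochschild boundaries. By Serre duality $\D(Y)$ is Calabi--Yau of dimension $d$, and $\HH_{-d}(Y)=H^d(Y,\cO_Y)$ is a line.

Denote by $\chi(F,F')=\sum_j(-1)^j\dim\Hom^j(F,F')$ the Euler form.

\begin{proposition}\label{prop: lower bound}
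If $\cC$ is Calabi--Yau of dimension three and $\chi\neq0$, then $\dim\HH^*(\cC)\ge4$.
\end{proposition}
\begin{proof}
We use two results of \cite{S13} on smooth and proper categories. First, the functional $\chi(F,-)$ factors linearly through the Chern character $\ch:K_0(\cC)\to\HH_0(\cC)$. Second, $\HH_k(\cC)$ is dual to $\HH_{-k}(\cC)$.

The form $\chi$ is skew--symmetric. So if $\chi(F,F')\neq0$, then $\ch F$ and $\ch F'$ are linearly independent. By Eq.~\eqref{eq: CY} we get $\dim\HH^3(\cC)\ge2$ and $\dim\HH^6(\cC)=\dim\HH^0(\cC)\ge1$.
\end{proof}

\section{Orbifold categories}\label{section: orbifolds}

The material of this section is essentially known. We include the short proofs.

\subsection{The obstruction class}
Let $G\subset\Aut\D(Y)$ be a finite subgroup. Choose a kernel for each element and isomorphisms $K_g\circ K_h\to K_{gh}$. The two resulting isomorphisms $K_g\circ K_h\circ K_k\to K_{ghk}$ differ by a scalar. These scalars form a cocycle. Its class $\ob(G)\in H^3(G,\CC^*)$ is independent of the choices and is compatible with restriction to subgroups.

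\begin{theorem}[{\cite[Theorem~2.1]{BO}, \cite[Theorem~1.11 and Section~3]{BP}}]\label{theorem: BP}
The inclusion $G\subset\Aut\D(Y)$ lifts to a homotopy coherent action of $G$ on the dg category $\D(Y)$ if and only if $\ob(G)$ is trivial.
\end{theorem}

In this case we say that $G$ \textit{acts} on $\D(Y)$. Nothing below depends on the choice of the lift.

Let $g^2=\id$ and fix an isomorphism $\theta:g^2\to\id$. Define the scalar $\nu(g)$ by
\[
  g(\theta_F)=\nu(g)\,\theta_{gF}\quad\text{as morphisms } g^3F\to gF .
\]
It depends neither on $F$ nor on $\theta$, which is unique up to a scalar. For $g\neq\id$ it is the value of the normalized cocycle at $(g,g,g)$. Hence $\nu(g)$ is the class $\ob(\langle g\rangle)\in H^3(\ZZ/2\ZZ,\CC^*)=\{\pm1\}$.

\begin{lemma}\label{lemma: sign}
The sign $\nu$ has the following properties.
\begin{description}
 \item[(1)] It is invariant under conjugation.
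 \item[(2)] If $g^2=\id$ and $h^2=\id$, then $\nu(g\boxtimes h)=\nu(g)\nu(h)$.
 \item[(3)] If $gF\cong F$ for an object with $\Hom^0(F,F)=\CC$, then $\nu(g)=1$.
\end{description}
\end{lemma}
\begin{proof}
For (1) conjugate $\theta$. For (2) take the exterior product of the two isomorphisms $\theta$.

For (3) let $\phi:gF\to F$ be an isomorphism. Rescale $\theta$ so that $\theta_F=\phi\circ g(\phi)$. Naturality of $\theta$ gives
\[
  \phi\circ\theta_{gF}=\theta_F\circ g^2(\phi)=\phi\circ g(\phi)\circ g^2(\phi)=\phi\circ g(\theta_F).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop: criterion}
An elementary abelian $2$--subgroup $G\subset\Aut\D(Y)$ acts on $\D(Y)$ if and only if $\nu(g)=1$ for all $g\neq\id$ in $G$.
\end{proposition}
\begin{proof}
By Theorem~\ref{theorem: BP} it is enough to show that a class in $H^3(G,\CC^*)$ is trivial if it is trivial on all subgroups of order two.

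The group $H^3(G,\CC^*)\cong H^4(G,\ZZ)$ is killed by $2$, by the K\"unneth formula. So the map $j:H^3(G,\FF_2)\to H^3(G,\CC^*)$ induced by $\mu_2\subset\CC^*$ is surjective. For a group of order two it is bijective. The source of $j$ is the space of cubic forms in the coordinates $x_1,\dots,x_n$ of $G\cong\FF_2^n$.

Suppose that $j(f)$ is trivial on all subgroups of order two. Then $f$ vanishes as a function on $\FF_2^n$. The square--free monomials are linearly independent functions, so $f$ is a sum of forms $x_k^2x_l+x_kx_l^2$. Such a form is the Bockstein of $x_kx_l$ for the extension $\mu_2\to\mu_4\to\mu_2$. Hence $f$ vanishes in $H^3(G,\mu_4)$, and $j$ factors through this group.
\end{proof}

\subsection{Hochschild cohomology of the orbifold}
Let $G$ act on $\D(Y)$. Homotopy coherent diagrams of dg categories can be rectified (apply \cite[Proposition~1.3.4.25]{L17} to the Morita model structure). So we may take a model of $\D(Y)$ on which the action is strict. Let $P$ be a generator. Then $G$ acts on the smooth and proper dg algebra $B:=\mathrm{End}(\bigoplus_{g\in G}gP)$, and $\D(Y)\simeq\Perf B$. We set
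\[
  \D(Y)^G:=\Perf(B\rtimes G).
\]
This is the category of $G$--equivariant objects (cf. \cite{P21}). We compute its Hochschild cohomology by finding the sectors and then taking invariants, as is done for matrix factorizations in \cite{S20,BI}.

\begin{proposition}\label{prop: orbifold}
The category $\D(Y)^G$ is smooth and proper. Moreover,
\begin{description}
 \item[(1)] there is a functor $\Ind:\D(Y)\to\D(Y)^G$ with
 \[
   \Hom^*(\Ind F,\Ind F')\cong\bigoplus_{g\in G}\Hom^*(F,gF');
 \]
 \item[(2)] if all $g\neq\id$ in $G$ are free, then $\HH^*(\D(Y)^G)\cong\HH^*(Y)^G$ as graded algebras;
 \item[(3)] if $G$ acts trivially on $\HH_{-d}(Y)$, then $\D(Y)^G$ is Calabi--Yau of dimension $d$.
\end{description}
\end{proposition}
\begin{proof}
Put $R:=B\rtimes G$. It is free of finite rank over $B$ on either side, and hence proper. The $R$--bimodule $R\otimes_BR$ is induced from the perfect $B$--bimodule $B$, so it is perfect. The multiplication $R\otimes_BR\to R$ is split by $1\mapsto|G|^{-1}\sum_g g\otimes g^{-1}$. Hence $R$ is smooth.

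\noindent{\bf (1).} Take $\Ind=-\otimes_BR$ and use its adjunction with restriction.

\noindent{\bf (2).} The algebra $\CC[G]$ is separable, so $\HH^*(R)$ is computed by the Hochschild cochains relative to $\CC[G]$. These are the $G$--invariant cochains of $B$ with values in $R$, with the same cup product. Thus (cf. \cite[Theorem~4.4]{P21})
\[
  \HH^*(R)\cong\HH^*(B,R)^G\cong\Big(\bigoplus_{g\in G}\HH^*(Y,g)\Big)^G .
\]
By assumption only the identity sector is non--zero.

\noindent{\bf (3).} Compose the restriction map $\HH_{-d}(R)\to\HH_{-d}(B)$ with the trace of $\D(Y)$. For perfect $R$--modules we have $\Hom^*_R(M,M')=\Hom_B^*(M,M')^G$. The perfect pairing between $\Hom^j_B(M,M')$ and $\Hom_B^{d-j}(M',M)$ is $G$--invariant, because the trace is. Therefore it restricts to a perfect pairing of the invariants.
\end{proof}

\section{Square roots of the shift}\label{section: curve}

Let $E:=\CC/\ZZ[i]$. Its points of order two are $1/2$, $i/2$ and $e:=(1+i)/2$. Denote by $\cO_0$ the skyscraper sheaf at the origin and by $t_p$ the translation by $p$.

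Let $\Phi$ be the autoequivalence of $\D(E)$ whose kernel is the Poincar\'e bundle
\[
  \cP:=\cO_{E\times E}(\Delta-0\times E-E\times0).
\]
Let $\iota$ and $\kappa=\iota^2$ be the push--forwards under multiplication by $i$ and by $-1$. By \cite{M81} we have $\Phi^2=\kappa[-1]$. The bundle $\cP$ is invariant under $i\times i$, so $\iota$ commutes with $\Phi$. Put
\[
  \psi_+:=\iota\Phi,\qquad\psi_-:=\iota^{-1}\Phi .
\]
These autoequivalences commute. Since $\Phi^t=\Phi$ and $\iota^t=\iota^{-1}$, we have
\begin{equation}\label{eq: psi}
  \psi_\pm^2=[-1],\qquad\psi_-=\kappa\psi_+,\qquad\psi_-^t=\psi_+ .
\end{equation}
Since $\cP$ is trivial on $0\times E$, we also have
\begin{equation}\label{eq: objects}
  \psi_\pm(\cO_0)\cong\cO_E,\qquad\psi_\pm(\cO_E)\cong\cO_0[-1].
\end{equation}

\subsection{Translations}
For $x=(p,q)\in E\times E$ set
\[
  \tau_x(F):=t_{p*}\big(\cO_E((q)-(0))\otimes F\big).
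\]
The map $x\mapsto\tau_x$ is a homomorphism to $\Aut\D(E)$. The see--saw principle gives $\Phi\tau_{(p,0)}\Phi^{-1}=\tau_{(0,p)}$. Conjugating once more we get $\Phi\tau_{(0,q)}\Phi^{-1}=\tau_{(-q,0)}$. Clearly $\iota\tau_{(p,q)}\iota^{-1}=\tau_{(ip,iq)}$. Therefore
\begin{equation}\label{eq: conjugation}
  \psi_\pm\tau_{(p,q)}\psi_\pm^{-1}=\tau_{\pm(-iq,\,ip)},\qquad\kappa\tau_x\kappa^{-1}=\tau_{-x}.
\end{equation}

Consider the group $T:=\{\tau_{(p,ip)}\mid 2p=0\}\cong(\ZZ/2\ZZ)^2$. Its non--trivial elements are
\[
  \eps_+:=\tau_{(1/2,\,i/2)},\qquad\eps_-:=\tau_{(i/2,\,1/2)},\qquad\eps_0:=\eps_+\eps_-=\tau_{(e,e)} .
\]

\begin{lemma}\label{lemma: T}
Let $\eps\in T$ and let $r$ be a shift of $\psi_+$, $\psi_-$ or $\kappa$. Then $\eps$ commutes with $r$, and $\eps r$ is conjugate to $r$.
\end{lemma}
\begin{proof}
Write $\eps=\tau_{(p,ip)}$ with $2p=0$. Shifts are central, so we may ignore them. The first claim follows from Eq.~\eqref{eq: conjugation}. The same equation gives
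\[
  \tau_{(p,0)}\psi_\pm\tau_{(p,0)}^{-1}=\tau_{(p,\mp ip)}\psi_\pm=\eps\psi_\pm,
  \qquad\tau_x\kappa\tau_x^{-1}=\tau_{2x}\kappa .
\]
In the second formula take $x$ with $2x=(p,ip)$.
\end{proof}

\subsection{Twisted sectors}

\begin{proposition}\label{prop: free on E}
The autoequivalences $\psi_+$, $\psi_-$ and $\eps_0$ are free.
\end{proposition}
\begin{proof}
We apply Lemma~\ref{lemma: free}(1). The kernel of $\eps_0$ is supported on the graph of $t_e$, which does not meet the diagonal.

The kernel of $\psi_\pm$ is a line bundle. Its restriction to the diagonal is the pull--back of $\cP$ under $z\mapsto(z,\mp iz)$. The preimage of $\Delta$ under this map is the reduced divisor $\ker(1\pm i)=(0)+(e)$. The preimage of each of $0\times E$ and $E\times0$ is $(0)$. So the restriction is $\cO_E((e)-(0))$. This is a non--trivial line bundle of degree zero, and it has no cohomology.
\end{proof}

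\subsection{Action on the identity sector}
By the HKR isomorphism, $\HH^*(E)$ is the exterior algebra of the plane $\HH^1(E)=H^0(E,T_E)\oplus H^1(E,\cO_E)$.

\begin{proposition}\label{prop: action on E}
All $\tau_x$ act trivially on $\HH^1(E)$ and on $\HH_{-1}(E)$. There is a basis $u,v$ of $\HH^1(E)$ in which
\[
  \psi_+:(u,v)\mapsto(-u,v),\qquad\psi_-:(u,v)\mapsto(u,-v).
\]
\end{proposition}
\begin{proof}
The element $\kappa$ acts by $-1$ on both $\HH^1(E)$ and $\HH_{-1}(E)$. Hence the commutator $\tau_x\kappa\tau_x^{-1}\kappa^{-1}=\tau_{2x}$ acts trivially. As $E\times E$ is divisible, the first claim follows.

Shifts act trivially on Hochschild cohomology, so $\psi_+$ acts on $\HH^1(E)$ as an involution. Consider the evaluation maps
\[
  \HH^1(E)\to\Hom^1(\cO_0,\cO_0),\qquad\HH^1(E)\to\Hom^1(\cO_E,\cO_E).
\]
The kernel of the first one is $H^1(E,\cO_E)$, and the second one maps $H^1(E,\cO_E)$ isomorphically onto its target. So their kernels are two different lines. By Eq.~\eqref{eq: objects}, $\psi_+$ interchanges these lines. Hence its eigenvalues are $-1$ and $1$. Let $u$ and $v$ be the corresponding eigenvectors. The formula for $\psi_-$ follows from $\psi_-=\kappa\psi_+$.
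\end{proof}

\section{The group $G$ and its obstruction class}\label{section: G}

Put $A:=E^3$. Define six elements of $\Aut\D(A)$ by
\begin{align*}
  a_1&:=\eps_+\boxtimes\eps_+\psi_+\boxtimes\psi_+^{-1}, & b_1&:=\eps_-\boxtimes\eps_-\psi_-\boxtimes\psi_-^{-1},\\
  a_2&:=\psi_+^{-1}\boxtimes\eps_+\boxtimes\eps_+\psi_+, & b_2&:=\psi_-^{-1}\boxtimes\eps_-\boxtimes\eps_-\psi_-,\\
  a_3&:=\eps_+\psi_+\boxtimes\psi_+^{-1}\boxtimes\eps_+, & b_3&:=\eps_-\psi_-\boxtimes\psi_-^{-1}\boxtimes\eps_- .
\end{align*}
Let $G$ be the group generated by them.

\subsection{The elements of $G$}

\begin{proposition}\label{prop: elements}
We have $G\cong(\ZZ/2\ZZ)^4$. Its fifteen non--trivial elements are conjugate in $\Aut\D(A)$ to the following ones.
\begin{description}
 \item[(a)] $a_k$ is conjugate to $\psi_+\boxtimes\psi_+^{-1}\boxtimes\eps_+$, and $b_k$ to $\psi_-\boxtimes\psi_-^{-1}\boxtimes\eps_-$.
 \item[(b)] $a_kb_k$ is conjugate to $\kappa\boxtimes\kappa\boxtimes\eps_0$.
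 \item[(c)] $a_kb_l$ with $k\neq l$ is conjugate to $\psi_-^{-1}\boxtimes\psi_+\boxtimes\kappa$.
\end{description}
All of them are free.
\end{proposition}
\begin{proof}
The generators commute by Lemma~\ref{lemma: T}. By Eq.~\eqref{eq: kernels} and \eqref{eq: psi} we have $a_1^2=\id\boxtimes[-1]\boxtimes[1]=\id$, and likewise for the other generators. Multiplying factor by factor we get $a_1a_2a_3=b_1b_2b_3=\id$. So $G$ is a quotient of $(\ZZ/2\ZZ)^4$, and the listed products are the images of the non--zero vectors.

A cyclic permutation of the factors of $A$ permutes the indices cyclically, so we may take $k=1$. We compute
\begin{align*}
  a_1b_1&=\eps_0\boxtimes\eps_0\kappa[-1]\boxtimes\kappa[1]=\eps_0\boxtimes\eps_0\kappa\boxtimes\kappa,\\
  a_1b_2&=\eps_+\psi_-^{-1}\boxtimes\eps_0\psi_+\boxtimes\eps_-\kappa,\\
  a_1b_3&=\eps_0\psi_-\boxtimes\eps_+\kappa\boxtimes\eps_-\psi_+^{-1}
         =\eps_0\psi_-^{-1}\boxtimes\eps_+\kappa\boxtimes\eps_-\psi_+ .
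\end{align*}
The last equality uses $\psi_\pm^{-1}=\psi_\pm[1]$. In these products, and in $a_1$ and $b_1$, Lemma~\ref{lemma: T} lets us conjugate away every element of $T$ that stands in front of $\psi_+^{\pm1}$, $\psi_-^{\pm1}$ or $\kappa$. A permutation of the factors then gives the stated forms.

Each of these forms has a factor $\psi_+$, $\psi_-$ or $\eps_0$. So it is free by Proposition~\ref{prop: free on E} and Lemma~\ref{lemma: free}. In particular it is different from $\id$, and $|G|=16$.
\end{proof}

\subsection{Vanishing of the obstruction}

\begin{proposition}\label{prop: G acts}
The group $G$ acts on $\D(A)$.
\end{proposition}

The proof rests on the values of two signs.

\begin{lemma}\label{lemma: sign of eps}
We have $\nu(\eps_+)=\nu(\eps_-)=-1$ and $\nu(\eps_0)=1$.
\end{lemma}
\begin{proof}
Let $g=\tau_{(p,q)}$ with $p$ and $q$ of order two. Put $t:=t_p$ and $D:=(q)-(0)$. Since $t$ is an involution,
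\[
  g(F)=t^*(\cO_E(D)\otimes F),\qquad g^2(F)=\cO_E(D+t^*D)\otimes F .
\]
Let $h$ be a rational function with divisor $D+t^*D$. Multiplication by $h$ is an isomorphism $\theta:g^2\to\id$. Take $F=\cO_E$, and regard $gF$ and $g^3F$ as sheaves of rational functions. Then $\theta_{gF}$ is multiplication by $h$, while $g(\theta_F)$ is multiplication by $t^*h$. So $\nu(g)=t^*h/h$.

If $q=p$, then $D+t^*D=0$ and $h$ is constant. This gives $\nu(\eps_0)=1$.

Let $q\neq p$, and suppose $t^*h=h$. Then $h$ descends to a function on the elliptic curve $E/\langle p\rangle$ with divisor $(\bar q)-(\bar0)$, where $\bar q\neq\bar0$. No such function exists. Hence $\nu(\eps_\pm)=-1$.
\end{proof}

\begin{lemma}\label{lemma: sign of psi}
Let $\psi$ be $\psi_+$ or $\psi_-$. Then the involution $g=\psi\boxtimes\psi^{-1}$ of $\D(E^2)$ has $\nu(g)=-1$.
\end{lemma}
\begin{proof}
Put $\cO:=\cO_{E^2}$. By Eq.~\eqref{eq: objects} we have $g\cO\cong\cO_{(0,0)}[-1]$. In particular $g\neq\id$.

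Suppose that $\nu(g)=1$. Then $\langle g\rangle$ acts on $\D(E^2)$. If $\psi$ acts on the line $\HH_{-1}(E)$ by a scalar $\lambda$, then $g$ acts on $\HH_{-2}(E^2)=\HH_{-1}(E)^{\otimes2}$ by $\lambda\lambda^{-1}=1$. By Proposition~\ref{prop: orbifold}(3) the orbifold category is Calabi--Yau of dimension two. By Eq.~\eqref{eq: CY}, for each of its objects $M$ the space $\Hom^1(M,M)$ carries a non--degenerate skew--symmetric form, and so has even dimension.

On the other hand, Proposition~\ref{prop: orbifold}(1) gives
\[
  \Hom^1(\Ind\cO,\Ind\cO)\cong H^1(E^2,\cO)\oplus H^0(E^2,\cO_{(0,0)}),
\]
which has dimension three. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: G acts}]
By Proposition~\ref{prop: criterion} and Lemma~\ref{lemma: sign}(1) we have to show that $\nu=1$ for the three forms of Proposition~\ref{prop: elements}. Note that $\nu(\kappa)=1$ by Lemma~\ref{lemma: sign}(3), because $\kappa$ fixes $\cO_E$. In each case we use Lemma~\ref{lemma: sign}(2).

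\noindent{\bf Case (a).} By Lemmas~\ref{lemma: sign of eps} and~\ref{lemma: sign of psi},
\[
  \nu(\psi_\pm\boxtimes\psi_\pm^{-1}\boxtimes\eps_\pm)=\nu(\psi_\pm\boxtimes\psi_\pm^{-1})\,\nu(\eps_\pm)=(-1)(-1)=1.
\]

\noindent{\bf Case (b).} By Lemma~\ref{lemma: sign of eps}, $\nu(\kappa\boxtimes\kappa\boxtimes\eps_0)=\nu(\kappa)^2\,\nu(\eps_0)=1$.

\noindent{\bf Case (c).} By Eq.~\eqref{eq: kernels} and \eqref{eq: psi}, the involution $\psi_-^{-1}\boxtimes\psi_+$ takes $\cO_\Delta\in\D(E^2)$ to the kernel of
\[
  \psi_+\circ(\psi_-^{-1})^t=\psi_+\psi_+^{-1}=\id .
\]
So it fixes $\cO_\Delta$, and its sign is $1$ by Lemma~\ref{lemma: sign}(3). Therefore $\nu(\psi_-^{-1}\boxtimes\psi_+\boxtimes\kappa)=1$.
\end{proof}

\begin{remark}
The translations play two roles. Each of $\eps_+$ and $\eps_-$ is obstructed, and cancels the obstruction of Lemma~\ref{lemma: sign of psi}. Their product $\eps_0$ is unobstructed but still free, and removes the sectors of the elements $a_kb_k$.
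\end{remark}

\section{Invariants of the $G$--action}\label{section: invariants}

Let $u_k,v_k$ be the basis of Proposition~\ref{prop: action on E} for the $k$--th factor of $A$. By the K\"unneth formula,
\[
  \HH^*(A)=\Lambda[u_1,u_2,u_3,v_1,v_2,v_3].
\]

\begin{proposition}\label{prop: subgroups}
For every subgroup $H\subseteq G$ the category $\D(A)^H$ is smooth, proper and Calabi--Yau of dimension three. There is an isomorphism of graded algebras
\[
  \HH^*(\D(A)^H)\cong\Lambda[u_1,u_2,u_3,v_1,v_2,v_3]^H .
\]
Here $a_k$ changes the signs of the two $u_l$ with $l\neq k$, and $b_k$ changes the signs of the two $v_l$ with $l\neq k$. Each fixes the other four generators.
\end{proposition}
\begin{proof}
The group $H$ acts by Proposition~\ref{prop: G acts}, and its non--trivial elements are free by Proposition~\ref{prop: elements}. The formulae for the action follow from Proposition~\ref{prop: action on E}.

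By the same proposition $T$ acts trivially on the line $\HH_{-1}(E)$. Let $\psi_\pm$ act on this line by $\lambda_\pm$. Then each generator of $G$ acts on $\HH_{-3}(A)=\HH_{-1}(E)^{\otimes3}$ by $\lambda_\pm\lambda_\pm^{-1}=1$. Now apply Proposition~\ref{prop: orbifold}.
\end{proof}

\begin{theorem}\label{theorem: main}
The dg category $\cC:=\D(E^3)^G$ is smooth, proper and Calabi--Yau of dimension three. It has the following properties.
\begin{description}
 \item[(1)] $\HH^*(\cC)$ is the exterior algebra on two generators of degree three. In particular $\HH^0(\cC)=\CC$, $\HH^1(\cC)=\HH^2(\cC)=0$ and
 \[
   h^{1,1}(\cC)=h^{2,1}(\cC)=0 .
 \]
 \item[(2)] The Euler form of $\cC$ has rank two, and $\HH_0(\cC)$ is spanned by Chern characters.
 \item[(3)] The total dimension of $\HH^*(\cC)$ is the least possible for a three--dimensional Calabi--Yau category with non--zero Euler form.
\end{description}
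\end{theorem}
\begin{proof}
We apply Proposition~\ref{prop: subgroups} with $H=G$.

\noindent{\bf (1).} The monomials $u_Iv_J$ with $I,J\subseteq\{1,2,3\}$ form a basis of eigenvectors. Such a monomial is fixed by $a_1,a_2,a_3$ exactly when $I$ meets every two--element subset of $\{1,2,3\}$ in an even number of elements. This means that $I$ is empty or $I=\{1,2,3\}$. The elements $b_1,b_2,b_3$ impose the same condition on $J$. So the invariants form the exterior algebra on $u_1u_2u_3$ and $v_1v_2v_3$. The Hodge numbers are then given by Eq.~\eqref{eq: hodge numbers}.

\noindent{\bf (2).} Let $S:=\cO_0\boxtimes\cO_0\boxtimes\cO_0$. By Proposition~\ref{prop: orbifold}(1),
\[
  \chi(\Ind\cO_A,\Ind S)=\sum_{g\in G}\chi(\cO_A,gS).
\]
For $g=\id$ and $g=a_kb_k$ the object $gS$ is the skyscraper sheaf of a point, and it contributes $1$. For every other $g$, one factor of $gS$ is a shifted line bundle of degree zero by Eq.~\eqref{eq: objects}, and the contribution is $0$. So the sum equals $4$.

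As in the proof of Proposition~\ref{prop: lower bound}, the Chern characters of $\Ind\cO_A$ and $\Ind S$ are linearly independent. By (1) and Eq.~\eqref{eq: CY} we have $\dim\HH_0(\cC)=2$, so they form a basis. The Euler form factors through $\HH_0(\cC)$, and therefore has rank two.

\noindent{\bf (3).} This follows from (1), (2) and Proposition~\ref{prop: lower bound}.
\end{proof}

\begin{corollary}
The category $\cC$ is not equivalent to the derived category of a smooth projective variety.
\end{corollary}
\begin{proof}
Comparing the Serre functors, such a variety would be a threefold. The powers of an ample class would then give $\dim\HH_0\ge4$.
\end{proof}

\begin{remark}
By Eq.~\eqref{eq: CY} we have $\HH_k(\cC)=0$ for $k<-3$. So the map from $\HH_{-3}(\cC)$ to cyclic homology in the same degree is an isomorphism, and the trace factors through cyclic homology. Thus $\cC$ is also Calabi--Yau in the stronger sense of \cite{KS}.
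\end{remark}

\begin{remark}
We expect $\cC$ to be the category of B--branes of an asymmetric orbifold of the product of three square two--tori. The scans of \cite{ABMP,FGP} start from a different torus, the one attached to $SO(12)$. The corresponding type II vacuum would have the universal hypermultiplet as its only matter multiplet. This expectation is not proved here.
\end{remark}

\section{Examples}\label{section: examples}

Proposition~\ref{prop: subgroups} also describes the intermediate orbifolds. For $H\subseteq G$ put
\[
  P_H(t):=\sum_k\dim\HH^k(\D(A)^H)\,t^k .
\]
Theorem~\ref{theorem: main} gives $P_G(t)=(1+t^3)^2$.

\subsection{Example 1}
Let $H=\langle a_1,b_1,a_2b_2\rangle$. A monomial $u_Iv_J$ is fixed by $a_1$ and $b_1$ when each of $I$ and $J$ is one of $\emptyset$, $\{1\}$, $\{2,3\}$, $\{1,2,3\}$. The element $a_2$ acts on these four $u_I$ with the signs $+,-,-,+$, and $b_2$ acts in the same way on the $v_J$. Hence
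\[
  P_H(t)=(1+t^3)^2+(t+t^2)^2=1+t^2+4t^3+t^4+t^6 .
\]
The Hodge numbers are $(1,1)$, as for the minimal model of \cite{ABMP}.

For the smaller group $H=\langle a_1b_1,a_2b_2\rangle$ the invariant monomials are those in which $J$ equals $I$ or its complement. This gives $P_H(t)=(1+t^3)^2+3(t+t^2)^2$ and the Hodge numbers $(3,3)$.

\subsection{Example 2}
Let $H_1=\langle a_1,a_2\rangle$ and $H_2=\langle a_1,a_2,b_1\rangle$. The algebras of invariants are generated by $u_1u_2u_3,v_1,v_2,v_3$ and by $u_1u_2u_3,v_1,v_2v_3$ respectively. So
\[
  P_{H_1}(t)=(1+t^3)(1+t)^3,\qquad P_{H_2}(t)=(1+t^3)(1+t)(1+t^2).
\]
Here $\HH^1$ has dimension $3$ and $1$. For a variety $Y$ with trivial canonical bundle, $\dim\HH^1(Y)=2h^{0,1}(Y)$ is even. Hence neither category is the derived category of a smooth projective variety. They are categorical analogues of the vacua with $\mathcal N=5$ and $\mathcal N=3$ supersymmetry found in \cite{FK}.

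\begin{thebibliography}{ABMP}

\bibitem[ABMP]{ABMP} P.~Anastasopoulos, M.~Bianchi, J.~F.~Morales, G.~Pradisi, \emph{(Unoriented) T-folds with few T's}, arXiv:0901.0113.

\bibitem[BI]{BI} A.~Basalaev, A.~Ionov, \emph{Hochschild cohomology of Fermat type polynomials with non-abelian symmetries}, J. Geom. Phys. 174 (2022).

\bibitem[BP]{BP} A.~Bayer, A.~Perry, \emph{Kuznetsov's Fano threefold conjecture via K3 categories and enhanced group actions}, arXiv:2202.04195.

\bibitem[BHTV]{BHTV} Z.~K.~Baykara, Y.~Hamada, H.-C.~Tarazi, C.~Vafa, \emph{On the string landscape without hypermultiplets}, arXiv:2309.15152.

\bibitem[BO]{BO} T.~Beckmann, G.~Oberdieck, \emph{On equivariant derived categories}, arXiv:2006.13626.

\bibitem[B12]{B12} V.~Braun, \emph{The 24-cell and Calabi--Yau threefolds with Hodge numbers $(1,1)$}, J. High Energy Phys. 05 (2012), 101.

\bibitem[CCM]{CCM} P.~Candelas, A.~Constantin, C.~Mishra, \emph{Calabi--Yau threefolds with small Hodge numbers}, Fortschr. Phys. 66 (2018).

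\bibitem[CDP]{CDP} P.~Candelas, E.~Derrick, L.~Parkes, \emph{Generalized Calabi--Yau manifolds and the mirror of a rigid manifold}, Nuclear Phys. B 407 (1993).

\bibitem[FGP]{FGP} A.~E.~Faraggi, S.~Groot Nibbelink, B.~Percival, \emph{Classification of order-two T-duality orbifolds at the $SO(12)$ free fermionic point}, arXiv:2609.25213.

\bibitem[FK]{FK} S.~Ferrara, C.~Kounnas, \emph{Extended supersymmetry in four-dimensional type II strings}, Nuclear Phys. B 328 (1989).

\bibitem[G87]{G87} D.~Gepner, \emph{Exactly solvable string compactifications and manifolds of $SU(N)$ holonomy}, Phys. Lett. B 199 (1987).

\bibitem[HW]{HW} W.~Hantzsche, H.~Wendt, \emph{Dreidimensionale euklidische Raumformen}, Math. Ann. 110 (1935).

\bibitem[H06]{H06} D.~Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

\bibitem[KS]{KS} M.~Kontsevich, Y.~Soibelman, \emph{Notes on $A_\infty$-algebras, $A_\infty$-categories and non-commutative geometry}, Lecture Notes in Phys. 757, Springer, 2009.

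\bibitem[K19]{K19} A.~Kuznetsov, \emph{Calabi--Yau and fractional Calabi--Yau categories}, J. Reine Angew. Math. 753 (2019).

\bibitem[L17]{L17} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[M81]{M81} S.~Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981).

\bibitem[NSV]{NSV} K.~S.~Narain, M.~H.~Sarmadi, C.~Vafa, \emph{Asymmetric orbifolds}, Nuclear Phys. B 288 (1987).

\bibitem[P21]{P21} A.~Perry, \emph{Hochschild cohomology and group actions}, Math. Z. 297 (2021); arXiv:1807.09268.

\bibitem[S13]{S13} D.~Shklyarov, \emph{Hirzebruch--Riemann--Roch-type formula for DG algebras}, Proc. Lond. Math. Soc. 106 (2013).

\bibitem[S20]{S20} D.~Shklyarov, \emph{On Hochschild invariants of Landau--Ginzburg orbifolds}, Adv. Theor. Math. Phys. 24 (2020).

\bibitem[T07]{T07} B.~To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. 167 (2007).

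\end{thebibliography}

\end{document}
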